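\documentclass{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\de}{\delta}
\newcommand{\less}{\lessdot}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\Rm}{\mathcal{R}}

\begin{document}

\title{Forman and Ollivier curvature in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jost and M\"unch showed that the Ollivier curvature of an edge is its Forman curvature maximized over the choice of 2-cells.
We extend this identity to cells of every dimension in weighted clique complexes.
From dimension two on, no maximization is needed if the clique complex is unweighted: the two curvatures agree on all cells at once.
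For general simplicial complexes, we disprove the identity in every dimension greater than one, even when all CW complexes are admitted.
It becomes true again if the new cells may have arbitrary integer incidence numbers.
\end{abstract}

\tableofcontents

\section{Introduction}

One might expect two curvature notions that agree on graphs only after an optimization to drift further apart in higher dimensions. For the curvatures of Forman and Ollivier, we show that this does happen on general simplicial complexes, while on clique complexes the two come closer together.

Let $K=(X,\de,m)$ be a weighted cell complex with Hodge Laplacian $H=\de\de^*+\de^*\de$. Following Jost and M\"unch \cite{JM}, the \emph{Forman curvature} and the \emph{Ollivier curvature} of a $k$-cell $x\in X_k$ are
\[
F_K(x):=Hx(x)-\sum_{y\neq x}|Hy(x)|
\qquad\mbox{and}\qquad
\kappa(x):=\inf_{\substack{\de f(x)=1\\ |\de f|\leq 1}}\de\de^*\de f(x),
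\]
where cells are identified with their indicator functions. The Ollivier curvature depends only on the $k$-skeleton $G$ of $K$, whereas the Forman curvature also sees the $(k+1)$-cells. The main theorem of \cite{JM} states that for $k=1$,
\begin{equation}\label{eq:main}
\kappa(x)=\max_K F_K(x),
\end{equation}
with $K$ ranging over the cell complexes with $k$-skeleton $G$. The maximizer depends on $x$. For $k\geq 2$, the inequality $F_K\leq\kappa$ is proven in \cite[Corollary~6.2]{JM}.

Every graph is the 1-skeleton of its clique complex. Hence the following result contains the theorem of Jost and M\"unch as the case $k=1$.

\begin{theorem}\label{thm:A}
Let $k\geq 1$ and let $G$ be the $k$-skeleton of a clique complex, with arbitrary weights. Then \eqref{eq:main} holds for all $x\in X_k$. If $k\geq 2$, the maximum is attained by the clique complex itself, with suitable weights on the $(k+1)$-simplices.
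\end{theorem}

For $k\geq 2$, this follows from Theorem~\ref{thm:hornFree}, which needs only a local hypothesis at $x$ and gives a formula for $\kappa(x)$. On edges, the maximization cannot be dropped, and there need not be a common maximizer even for unit weights \cite[Section~6.3]{JM}. For unweighted clique complexes, both difficulties disappear in higher dimensions.

\begin{theorem}\label{thm:B}
Let $K$ be a clique complex with $m\equiv 1$. Then $\kappa(x)=F_K(x)$ for all cells $x$ of dimension at least two.
\end{theorem}

Corollary~\ref{cor:clique} determines all weights for which this equality holds. It is natural to hope that \eqref{eq:main} holds for all complexes, or at least for all simplicial complexes. This is false in every dimension $k\geq 2$.

\begin{theorem}\label{thm:C}
Let $k\geq 2$ and $N\in\N$. There is a $k$-dimensional simplicial complex $G$ with $m\equiv1$ and a $k$-cell $x$ such that
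\[
F_K(x)=F_G(x)<\kappa(x)
\]
for every weighted CW complex $K$ with $k$-skeleton $G$, and for every integral extension $K$ of $G$ with incidence numbers in $[-N,N]$.
\end{theorem}

Here, an \emph{integral extension} is obtained by formally attaching weighted $(k+1)$-cells along integer cycles. The cell complexes of \cite{JM} are covered by $N=1$. The proof is in Section~\ref{sec:examples}. Once the bound on the incidence numbers is removed, the identity returns.

\begin{theorem}\label{thm:D}
Let $G$ be a cell complex of dimension $k\geq1$ and $x\in X_k$. Suppose no other $k$-cell shares more than one $(k-1)$-face with $x$. Then \eqref{eq:main} holds with $K$ ranging over the integral extensions of $G$.
\end{theorem}

A more precise statement is Theorem~\ref{thm:integral}. The hypothesis holds in all simplicial and polyhedral complexes. It cannot be omitted for any $k\geq2$, see Section~\ref{sec:small}.

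\subsection{Background}

Forman \cite{Forman} derived his curvature from a Weitzenb\"ock decomposition, for cells of any dimension. Ollivier \cite{Ollivier} derived his from optimal transport between random walks. The version on graphs used here goes back to Lin, Lu and Yau \cite{LLY} and to M\"unch and Wojciechowski \cite{MW}. Its extension to $k$-cells is due to \cite{JM}. It differs from the curvature of Yamada \cite{Yamada}, which modifies the graph definition for pairs of faces.

Tee and Trugenberger \cite{TT} matched the two curvatures on certain graphs whose short cycles overlap in at most one edge, before \cite{JM} treated all weighted graphs. Recent work involving both curvatures includes Betti number estimates \cite{HM}, Ricci flows \cite{BLL} and fast bounds for Ollivier curvature \cite{MN}. These papers concern edges. We know of no earlier result on \eqref{eq:main} for $k\geq 2$ beyond the inequality quoted above.

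We take from \cite{JM} the idea of comparing the curvatures by linear programming duality, as well as the use of penalty terms and of shortcutting cycles. Two facts about graphs fail in higher dimensions: Lipschitz functions extend without loss, and minimal cycles have coefficients $\pm1$. Lemma~\ref{lem:extension} is our substitute for the first. The failure of the second is the source of Theorem~\ref{thm:C}.

\section{Cell complexes}

All complexes are finite. We use the term \emph{cell complex} as in \cite[Definition~3.1]{JM}. Thus $X=\bigcup_k X_k$ is a set of cells, $m:X\to(0,\infty)$ is a weight, and $\de:C(X_k)\to C(X_{k+1})$ is a coboundary operator, where $C(X_k)=\R^{X_k}$. Only the following features of that definition matter here.
\begin{itemize}
\item We have $\de^2=0$ and $\de v(x)\in\{-1,0,1\}$. If $\de v(x)\neq0$, we call $v$ a \emph{face} of $x$ and write $v\less x$. Every cell of positive dimension has a face.
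\item A weighted regular CW complex is a cell complex if distinct cells of positive dimension have distinct boundaries.
\end{itemize}
Adjoints refer to $\langle f,g\rangle=\sum_x f(x)g(x)m(x)$. For $x,y\in X_k$, this gives
\begin{equation}\label{eq:H}
Hy(x)=\sum_{v\in X_{k-1}}\frac{m(y)}{m(v)}\de v(x)\de v(y)+\sum_{z\in X_{k+1}}\frac{m(z)}{m(x)}\de x(z)\de y(z).
\end{equation}
Neither curvature depends on the orientations of the cells.

\subsection{Extending the $k$-skeleton}

From now on, $G=(X,\de,m)$ is a cell complex of dimension $k\geq 1$, and $x\in X_k$ is fixed. For $c,h\in C(X_k)$, let $c\cdot h:=\sum_y c(y)h(y)$. We call $h$ \emph{exact} if $h=\de f$ for some $f$, and we call $c$ a \emph{cycle} if $c\cdot h=0$ for all exact $h$.

\begin{definition}
An \emph{integral extension} $K$ of $G$ consists of $G$ and finitely many $(k+1)$-cells $z$, each with a weight $m(z)>0$ and an integer valued cycle $\partial z$. The new incidence numbers are $\de y(z):=\partial z(y)$.
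\end{definition}

Formula \eqref{eq:H} and the definition of $F_K$ apply to integral extensions without change. If a cell complex or a weighted CW complex has $k$-skeleton $G$, then its $(k+1)$-skeleton is an integral extension of $G$. Cells of higher dimension do not affect $F_K(x)$.

A $k$-cell $y\neq x$ is a \emph{neighbor} if it shares a face with $x$, and \emph{remote} otherwise. We write $\Nb$ and $\Rm$ for the sets of neighbors and remote cells, and $n_x$ for the number of faces of $x$. Borrowing a term of Forman, we say $G$ is \emph{quasiconvex at $x$} if each neighbor $y$ shares exactly one face $v$ with $x$. In this case we always orient $y$ such that $\de v(y)=\de v(x)$.

\subsection{Simplicial complexes}

Suppose $G$ is simplicial. Then it is quasiconvex at $x$ and $n_x=k+1$. We write $x=(0,\ldots,k)$ and let $P$ be the set of the remaining vertices. Cochains are regarded as alternating functions on tuples of vertices.

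For $p\in P$, let $x_i(p)$ be the tuple $x$ with the entry $i$ replaced by $p$. Similarly, $x_{ij}(p,q)$ and $x_{ijl}(p,q,r)$ arise by replacing distinct entries $i,j,l$ by $p,q,r$ respectively. We abbreviate $g_i(p):=g(x_i(p))$, and so on. The neighbors, with the orientation fixed above, are the $x_i(p)$ with $i$ in
\[
S(p):=\{i\in x: x_i(p)\mbox{ belongs to }G\}.
\]

The exact cochains on $G$ are precisely the restrictions of the closed cochains on the full simplex with vertex set $x\cup P$. Indeed, $f$ can be extended by zero, and closed $k$-cochains on a simplex are exact. On $(k+1)$-simplices with one, two and three vertices in $P$, the equation $\de g=0$ reads
\begin{align}
\sum_i g_i(p)&=g(x),\label{eq:c1}\\
\sum_{j\neq i} g_{ij}(p,q)&=g_i(p)-g_i(q),\label{eq:c2}\\
\sum_{l\neq i,j} g_{ijl}(p,q,r)&=g_{ij}(p,q)+g_{ij}(q,r)-g_{ij}(p,r).\label{eq:c3}
\end{align}

\begin{definition}
We say $G$ has a \emph{horn at $x$} if $|S(p)|=k$ for some $p\in P$, that is, if exactly one face of the simplex $x\cup\{p\}$ is missing from $G$.
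\end{definition}

The \emph{clique complex} of a graph has the complete subgraphs as simplices. In its $k$-skeleton, $|S(p)|\geq2$ implies that $p$ is adjacent to all vertices of $x$. Therefore,
\begin{equation}\label{eq:flag}
|S(p)|\in\{0,1,k+1\}\qquad\mbox{for all }p\in P,
\end{equation}
and there are no horns if $k\geq2$.

\section{Forman curvature}

The $(k+1)$-cells enter the Forman curvature of $x$ only through a single cycle. Let $a(y)$ be the first sum in \eqref{eq:H}, so that $\de\de^*h(x)=a\cdot h$. For a cycle $c$, we set
\begin{equation}\label{eq:Phi}
\Phi(c):=(a+c)(x)-\sum_{y\neq x}|(a+c)(y)|=\min_{\substack{h(x)=1\\|h|\leq1}}(a+c)\cdot h.
\end{equation}
By \eqref{eq:H}, every integral extension $K$ satisfies
\begin{equation}\label{eq:cK}
F_K(x)=\Phi(c_K),\qquad\mbox{where}\qquad c_K:=\sum_z\frac{m(z)}{m(x)}\,\partial z(x)\,\partial z.
\end{equation}
In particular, $F_G(x)=\Phi(0)$. We define the \emph{gain} of a cycle as
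\[
\gamma(c):=(n_x+1)c(x)-\sum_{y\in\Rm}|c(y)|,
\]
and call $c$ \emph{shortcutting} if $\gamma(c)>0$. In a graph, a simple closed path of length $\ell$ with $c(x)=1$ has gain $6-\ell$. We write $s_\pm:=\max(\pm s,0)$.

\begin{lemma}\label{lem:gain}
Let $G$ be quasiconvex at $x$. Then $a>0$ on $\Nb$ and $a=0$ on $\Rm$, and every cycle $c$ satisfies
\[
\Phi(c)=F_G(x)+\gamma(c)-2\sum_{y\in\Nb}\big(a(y)+c(y)\big)_-.
\]
\end{lemma}

\begin{proof}
If $y$ shares the face $v$ with $x$, then $a(y)=m(y)/m(v)$, and clearly $a=0$ on $\Rm$. The exact cochain
\begin{equation}\label{eq:e}
e:=\sum_{v\less x}\de v(x)\,\de v
\end{equation}
equals $n_x$ at $x$, one on $\Nb$, and zero on $\Rm$. Hence $c\cdot e=0$ gives $\sum_{\Nb}c=-n_xc(x)$. With $|s|=s+2s_-$, we obtain
\[
\sum_{\Nb}|a+c|=\sum_{\Nb}a-n_xc(x)+2\sum_{\Nb}(a+c)_-.
\]
Inserting this into \eqref{eq:Phi} proves the formula.
\end{proof}

\section{Ollivier curvature}

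\subsection{Characterizations via cycles and cochains}

Cycles give lower bounds for the Ollivier curvature, and exact cochains give upper bounds. The first part of the next theorem is a variant of the duality in \cite[Theorem~4.2]{JM}.

\begin{theorem}\label{thm:dual}
Let $G$ be a cell complex of dimension $k\geq1$ and $x\in X_k$.
\begin{enumerate}[(i)]
\item We have $\kappa(x)=\max_c\Phi(c)$, where $c$ ranges over all cycles. In particular, $F_K(x)\leq\kappa(x)$ for every integral extension $K$.
\item If $G$ is quasiconvex at $x$, then
\[
\kappa(x)=F_G(x)+\min_g\sum_{y\in\Nb}a(y)g(y),
\]
where $g$ ranges over the exact cochains with $g(x)=n_x+1$, with $0\leq g\leq2$ on $\Nb$, and with $|g|\leq1$ on $\Rm$.
\end{enumerate}
\end{theorem}

\begin{proof}
By definition, $\kappa(x)$ is the minimum of $a\cdot h$ over the polytope $\{h(x)=1,|h|\leq1\}$, subject to $c\cdot h=0$ for all cycles $c$. This linear program is feasible, as $h=\de v(x)\de v$ shows for $v\less x$. Dualizing the constraints $c\cdot h=0$ and using \eqref{eq:Phi} gives $(i)$. For $(ii)$, substitute $g=h+e$ with $e$ from \eqref{eq:e}.
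\end{proof}

\subsection{Extending cochains}

We now show that on a simplicial complex, the values of $g$ on the neighbors can be prescribed rather freely. Dimension three needs an additional assumption.

\begin{lemma}\label{lem:extension}
Let $G$ be simplicial and $k\geq2$. For each $p\in P$, let $u(p)\in[0,\frac{k+2}2]^{k+1}$ satisfy $\sum_iu_i(p)=k+2$. If $k=3$, suppose that for all $p,q\in P$, the vector $d=u(p)-u(q)$ satisfies one of the following.
\begin{enumerate}[(a)]
\item $d_i+d_j\leq4$ for all $i\neq j$.
\item $d$ is a permutation of $\frac52(1,1,-1,-1)$, and one of the four simplices $x_{ij}(p,q)$ with $d_i>0>d_j$ is missing from $G$.
\end{enumerate}
Then there is an exact $g$ with $g(x)=k+2$, with $g_i(p)=u_i(p)$ for all $i\in S(p)$, and with $|g|\leq1$ on $\Rm$.
\end{lemma}

\begin{proof}
Let $\lambda(p):=u(p)/(k+2)$ for $p\in P$, and let $\lambda(i)$ be the $i$-th unit vector for $i\in x$. We use two closed cochains on the full simplex. The first is
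\[
D(v_0,\ldots,v_k):=\det\big(\lambda(v_0),\ldots,\lambda(v_k)\big).
\]
The entries of each $\lambda(v)$ sum to one, so any $k+2$ vectors $(1,\lambda(v))$ form a singular matrix. Expanding its determinant along the first row gives $\de D=0$. The second cochain is given by
\[
L(x):=k+1,\qquad L_i(p):=(k+1)\lambda_i(p),\qquad
L_{ij}(p,q):=\lambda_i(p)-\lambda_j(p)-\lambda_i(q)+\lambda_j(q),
\]
and $L:=0$ on simplices with at least three vertices in $P$. It satisfies \eqref{eq:c1}--\eqref{eq:c3}, and is therefore closed.

\medskip
\noindent\emph{The case $k\neq3$.} We set
\[
g:=(1+\tau)L-4\tau D,\qquad \tau:=\frac1{k-3}\in[-1,1].
\]
As $(1+\tau)(k+1)-4\tau=k+2$, we have $g(x)=k+2$ and $g_i(p)=u_i(p)$.

Next let $(\alpha,\beta):=2(\lambda_i(p),\lambda_j(p))$ and $(\alpha',\beta'):=2(\lambda_i(q),\lambda_j(q))$. These four numbers lie in $[0,1]$, and
\[
g_{ij}(p,q)=\frac{1+\tau}2(\alpha-\beta-\alpha'+\beta')-\tau(\alpha\beta'-\beta\alpha').
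\]
This expression is affine in each of the four variables. At the corners of $[0,1]^4$, its values are $0$, $\pm1$, $\pm\frac{1+\tau}2$ and $\pm\frac{1-\tau}2$. Hence $|g_{ij}(p,q)|\leq1$.

On a simplex with $s\geq3$ vertices in $P$, we have $|g|\leq4|D|$. Up to sign, $D$ is the determinant of an $s\times s$ matrix with entries in $[0,\frac12]$ and column sums at most one. For $s=2$, such a determinant has absolute value at most $\frac14$. Expansion along a column passes this bound from $s$ to $s+1$. Thus $|g|\leq1$ on $\Rm$.

\medskip
\noindent\emph{The case $k=3$.} We set $g:=\frac54L+\de f$, with $f$ supported on the triangles $(l,p,q)$ where $l\in x$ and $p,q\in P$. Then $g(x)=5$ and $g_i(p)=u_i(p)$. We choose $f$ separately for each pair $\{p,q\}$. With $f_l:=f(l,p,q)$ and $d=u(p)-u(q)$, we have
\[
g_{ij}(p,q)=\frac{d_i-d_j}4+f_{l'}-f_l
\]
for every even permutation $(i,j,l,l')$ of $(0,1,2,3)$. This gives the following two instances.
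\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
d&(f_0,f_1,f_2,f_3)&(g_{01},g_{02},g_{03},g_{12},g_{13},g_{23})\\ \hline
\frac12(5,3,-3,-5)&\frac18(-1,1,-1,1)&(\frac12,1,1,1,1,\frac12)\\
\frac12(5,5,-5,-5)&\frac18(-1,3,1,-3)&(-\frac12,2,1,1,1,\frac12)
\end{array}
\]
The indices may be permuted, provided $f$ is also multiplied by the sign of the permutation.

In case (a), the sums of the one, two and three largest entries of $d$ are at most $\frac52$, $4$ and $\frac52$, and the total sum is zero. So $d$ is majorized by $\frac12(5,3,-3,-5)$, and hence is a convex combination of the permutations of this vector \cite{Rado}. Taking the same convex combination for $f$, we get $|f_l|\leq\frac18$ and $|g_{ij}(p,q)|\leq1$. In case (b), we permute the second row so that the value $\pm2$ falls on a missing simplex. Then $|f_l|\leq\frac38$, and $|g_{ij}(p,q)|\leq1$ on the simplices of $G$.

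For $p,q,r\in P$, the three cyclic differences of $u$ add up to zero, so they cannot all be of type (b). Therefore $|g(l,p,q,r)|\leq\frac38+\frac38+\frac18<1$. Finally, $g=0$ on simplices contained in $P$.
\end{proof}

\section{Relations between Ollivier and Forman curvature}

\subsection{Translating cycles to cell weights}

A \emph{circuit} is a non-zero cycle with inclusion-minimal support. It is determined by its support up to a factor, and so it is a multiple of an integer cycle. By a theorem of Rockafellar \cite{Rockafellar}, valid in any subspace of $\R^n$, every cycle $c$ is a finite sum of circuits $c_j$ such that $c_j(y)c(y)>0$ whenever $c_j(y)\neq0$.

\begin{theorem}\label{thm:integral}
Let $G$ be quasiconvex at $x$. Then $\kappa(x)=\max_KF_K(x)$, where $K$ ranges over the integral extensions of $G$. There is a maximizer whose new cells are attached along distinct shortcutting circuits with coprime integer entries.
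\end{theorem}

\begin{proof}
By Theorem~\ref{thm:dual}, there is a cycle $c$ with $\Phi(c)=\kappa(x)$. We decompose $c=\sum_jc_j$ as above and merge proportional summands. There is no cancellation, so $\gamma$ is additive on all partial sums.

Let $c'$ be the sum of the shortcutting $c_j$. Then $\gamma(c')\geq\gamma(c)$. Moreover, $c'(y)$ lies between $0$ and $c(y)$. As $a>0$ on $\Nb$, this implies $(a+c')_-\leq(a+c)_-$ there. Lemma~\ref{lem:gain} yields $\Phi(c')\geq\Phi(c)$.

Each shortcutting $c_j$ has $c_j(x)>0$. We attach a cell $z_j$ such that $\partial z_j$ has coprime integer entries and $c_j=t_j\partial z_j$ with $t_j>0$, and we give it the weight
\[
m(z_j):=\frac{t_j\,m(x)}{\partial z_j(x)}>0.
\]
Then $c_K=c'$ by \eqref{eq:cK}, so $F_K(x)\geq\kappa(x)$. The reverse inequality holds for all $K$ by Theorem~\ref{thm:dual}.
\end{proof}

This proves Theorem~\ref{thm:D}. For $k=1$, the circuits in question are the simple closed paths through $x$ of length at most five. The maximizer is then a cell complex, and we recover \cite[Theorem~1.2]{JM}.

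\subsection{Simplicial complexes without horns}

Let $G$ be simplicial and $k\geq2$. We call $p\in P$ \emph{full} if $|S(p)|=k+1$. For full $p$, we list each of the numbers
\[
a_i(p)=\frac{m(x_i(p))}{m(x\setminus\{i\})},\qquad i=0,\ldots,k,
\]
twice, and sort the list as $b_1(p)\leq\ldots\leq b_{2k+2}(p)$.

If $k=3$, we also need a graph $\Gamma$ on $P_2:=\{p:|S(p)|=2\}$. We join $p$ and $q$ if $S(p)$ and $S(q)$ are disjoint and all four simplices $x_{ij}(p,q)$ with $i\in S(p)$ and $j\in S(q)$ belong to $G$. This graph is bipartite, according to whether $0\in S(p)$. We give $p$ the weight $w(p):=\min_{i\in S(p)}a_i(p)$ and let $\nu$ be the minimal weight of a vertex cover of $\Gamma$. If $k\neq3$, we let $\Gamma$ be empty and $\nu:=0$.

\begin{theorem}\label{thm:hornFree}
Let $G$ be a weighted simplicial complex of dimension $k\geq2$ without a horn at $x$. Then
\begin{equation}\label{eq:formula}
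\kappa(x)=\max_KF_K(x)=F_G(x)+\sum_{p\textup{ full}}\ \sum_{s=1}^{k+2}b_s(p)+\nu,
\end{equation}
where $K$ ranges over the cell complexes with $k$-skeleton $G$. There is a maximizer that is a regular CW complex. It can be chosen simplicial if $\Gamma$ has no edges, and in particular if $k\neq3$.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the right hand side of \eqref{eq:formula}. As $F_K\leq\kappa$, it suffices to find $K$ with $F_K(x)=\Lambda$ and to show $\kappa(x)\leq\Lambda$.

Let $W$ be a vertex cover of $\Gamma$ of weight $\nu$. By the weighted K\H{o}nig--Egerv\'ary theorem for bipartite graphs \cite{Schrijver}, there are numbers $t_{pq}\geq0$ on the edges of $\Gamma$ with total sum $\nu$ and with $\sum_qt_{pq}\leq w(p)$ for all vertices $p$ of $\Gamma$.

We first construct $K$. For each full $p$, we attach the simplex $x\cup\{p\}$ with weight $t_pm(x)$, where $t_p>0$ is chosen below. Its boundary is the cycle $x-\sum_ix_i(p)$, which has gain $k+2$.

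For each edge $pq$ of $\Gamma$, the complex $G$ contains the join of the boundaries of the triangles $S(p)\cup\{p\}$ and $S(q)\cup\{q\}$. This join is a 3-sphere. Its fundamental cycle equals $1$ at $x$, equals $-1$ on the four neighbors containing $p$ or $q$, and equals $\pm1$ on four remote cells containing both. Its gain is $5-4=1$. If $t_{pq}>0$, we attach a cell of weight $t_{pq}m(x)$ along this sphere.

No remote cell lies in two of the attached cells, so the gains add up. On neighbors containing a vertex of $\Gamma$, we have $a+c_K\geq0$ by the choice of $t_{pq}$. Hence Lemma~\ref{lem:gain} gives
\begin{equation}\label{eq:FK}
F_K(x)=F_G(x)+\sum_{p\text{ full}}\varphi_p(t_p)+\nu,
\end{equation}
where
\begin{equation}\label{eq:phi}
\varphi_p(t):=(k+2)t-2\sum_i\big(t-a_i(p)\big)_+
=\sum_{s\leq k+2}\min\big(t,b_s(p)\big)-\sum_{s>k+2}\big(t-b_s(p)\big)_+.
\end{equation}
The choice $t_p=b_{k+2}(p)$ yields $F_K(x)=\Lambda$.

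We now prove $\kappa(x)\leq\Lambda$. We define $u(p)$ as follows.
\begin{itemize}
\item If $p$ is full, then $u_i(p)\in\{0,1,2\}$ counts how many of the two list entries belonging to the index $i$ are among the first $k+2$ entries.
\item If $p\in W$, then $u(p)$ equals one at an index of $S(p)$ attaining $w(p)$, zero at the other index of $S(p)$, and two outside $S(p)$.
\item Otherwise, $u(p)$ equals zero on $S(p)$ and $\frac{k+2}{k+1-|S(p)|}$ outside $S(p)$.
\end{itemize}
In all cases, $\sum_iu_i(p)=k+2$, and $0\leq u_i(p)\leq2$ for $i\in S(p)$. Since $k\geq2$ and there is no horn, all entries are at most $\frac{k+2}2$.

Suppose $k=3$ and that $d=u(p)-u(q)$ violates condition (a) of Lemma~\ref{lem:extension}, say $d_0+d_1>4$. Then $d_2+d_3<-4$, so that $u_0(p)+u_1(p)>4$ and $u_2(q)+u_3(q)>4$. Entries larger than two occur only on $P_2\setminus W$. Hence $p,q\in P_2\setminus W$ with $S(p)=\{2,3\}$ and $S(q)=\{0,1\}$. As $W$ is a vertex cover, $pq$ is not an edge of $\Gamma$, and (b) holds.

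Thus Lemma~\ref{lem:extension} provides a cochain $g$ that is admissible in Theorem~\ref{thm:dual}$(ii)$. We conclude
\[
\kappa(x)\leq F_G(x)+\sum_{p\in P}\sum_{i\in S(p)}a_i(p)u_i(p)=\Lambda.\qedhere
\]
\end{proof}

The absence of horns is sufficient for \eqref{eq:main} but not necessary. For instance, by Theorem~\ref{thm:integral}, the identity holds on every triangulated $k$-sphere.

\subsection{Clique complexes}

By \eqref{eq:flag}, the $k$-skeleton of a clique complex with $k\geq2$ has no horns, and $\Gamma$ is empty. The cells attached in the last proof are then exactly the $(k+1)$-simplices of the clique complex that contain $x$. The other simplices of dimension greater than $k$ can be added with any weights without changing $F_K(x)$. Together with the case $k=1$ above, this proves Theorem~\ref{thm:A}. The following corollary contains Theorem~\ref{thm:B}.

\begin{corollary}\label{cor:clique}
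Let $K$ be a weighted clique complex, $k\geq2$ and $x\in X_k$. Then $\kappa(x)=F_K(x)$ if and only if
\[
b_{k+2}(p)\leq\frac{m(x\cup\{p\})}{m(x)}\leq b_{k+3}(p)\qquad\mbox{for all full }p.
\]
If $m(y)=\prod_{v\in y}m(v)$ for all simplices $y$, then $\kappa=F_K$ on all cells of dimension at least two.
\end{corollary}

\begin{proof}
By \eqref{eq:phi}, we have $\varphi_p(t)\leq\sum_{s\leq k+2}b_s(p)$, with equality exactly on $[b_{k+2}(p),b_{k+3}(p)]$. Comparing \eqref{eq:FK} with \eqref{eq:formula} proves the first claim. For product weights, $m(x\cup\{p\})/m(x)$ and all $b_s(p)$ are equal to $m(p)$.
\end{proof}

Some condition on the weights is needed for a common maximizer. Consider a tetrahedron $z$ with edge weights one and triangle weights $1,2,2,2$. Equality on the first triangle requires $m(z)=2$, and equality on the others requires $m(z)=4$.

We give two applications. In the first, $\|\cdot\|_p$ is the norm of $\ell_p(X_k,m)$.

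\begin{corollary}
Let $K$ be a clique complex with product weights as above, let $k\geq2$ and $R\in\R$. Then the following are equivalent.
\begin{enumerate}[(i)]
\item $\|e^{-tH}h\|_\infty\leq e^{-Rt}\|h\|_\infty$ for all exact $h\in C(X_k)$ and $t\geq0$.
\item $\|e^{-tH}h\|_p\leq e^{-Rt}\|h\|_p$ for all $h\in C(X_k)$, $p\in[1,\infty]$ and $t\geq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Theorem~7.2]{JM} and $e^{-tH}\de=\de e^{-t\de^*\de}$, statement $(i)$ is equivalent to $\kappa\geq R$ on $X_k$. By \cite[Theorem~4.1]{JM}, statement $(ii)$ is equivalent to $F_K\geq R$ on $X_k$. Now apply Corollary~\ref{cor:clique}.
\end{proof}

The second application carries Forman's vanishing theorem \cite{Forman} over to Ollivier curvature. It fails for $k=1$, as the pentagon shows. For $k=1$ with the short cycles filled in, see \cite{HM}.

\begin{corollary}
Let $K$ be a clique complex with arbitrary weights and $k\geq2$. If $\kappa>0$ on $X_k$, then $H^k(K;\R)=0$.
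\end{corollary}

\begin{proof}
Otherwise there is a non-zero $h\in C(X_k)$ with $\de h=0$ and $\de^*h=0$. After scaling, $h(x)=1=\|h\|_\infty$ for some $x$. By Theorem~\ref{thm:A}, we have $\kappa(x)=\Phi(c)$ for a linear combination $c$ of boundaries of $(k+1)$-simplices of $K$. Then $c\cdot h=0$, and \eqref{eq:Phi} gives the contradiction $\kappa(x)\leq a\cdot h=\de\de^*h(x)=0$.
\end{proof}

\section{Examples}\label{sec:examples}

For simplicial $G$, Theorem~\ref{thm:dual}$(ii)$ says that $\kappa(x)=F_G(x)$ if and only if some exact $g$ satisfies
\begin{equation}\label{eq:cert}
g(x)=k+2,\qquad g=0\mbox{ on }\Nb,\qquad |g|\leq1\mbox{ on }\Rm.
\end{equation}
To prove Theorem~\ref{thm:C}, we first drop the bound at one remote cell and force $g$ to be large there. We then replace this cell by a punctured torus.

\subsection{Forcing large values}

\begin{lemma}\label{lem:force}
Let $k\geq2$ and $C>0$. There is a $k$-dimensional simplicial complex $G'$ with a $k$-cell $x$ and a remote cell $y$ such that the following hold.
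\begin{enumerate}[(i)]
\item Every cycle vanishing at $y$ is zero.
\item If $g$ is exact with $g(x)=k+2$, with $g=0$ on $\Nb$ and with $|g|\leq1$ on $\Rm\setminus\{y\}$, then $|g(y)|>C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(i)$, we use that no $(k-1)$-simplex lies in exactly one simplex of the support of a cycle. In particular, if no vertex is full, then every cycle supported on $\{x\}\cup\Nb$ is zero. Indeed, for $j\in S(p)$ and $i\notin S(p)$, the face $(x\setminus\{i,j\})\cup\{p\}$ of $x_j(p)$ lies in no other cell of $\{x\}\cup\Nb$. Neither complex below has a full vertex, so it suffices to show that a cycle vanishing at $y$ vanishes on $\Rm$. For $(ii)$, we extend $g$ to a closed cochain on the full simplex.

\medskip
\noindent\emph{The case $k=2$.} Let $n\geq1$ and $P=\{p_s:s\in\Z/3n\Z\}$. We read the vertices of $x$ modulo three. Let $G'$ be generated by
\begin{enumerate}[(a)]
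\item $x$ and the triangles $x_j(p_s)$ with $j\not\equiv s \pmod 3$,
\item the triangles $y_s:=(p_s,p_{s+1},s+2)$,
\item the $3n-2$ triangles of a triangulation $\Pi$ of the polygon $p_1,\ldots,p_{3n}$ by diagonals.
\end{enumerate}
Let $y$ be a triangle of $\Pi$. Each edge of $\Pi$ lies in exactly two triangles of $G'$, and these edges connect all triangles of (b) and (c). This proves $(i)$.

We orient $\Pi$ so that its boundary is $\sum_s(p_s,p_{s+1})$. As $x_s(p_s)=(p_s,s+1,s+2)$, the chains $\sum_sy_s-\Pi$ and $\sum_sx_s(p_s)-nx$ have the same boundary. By \eqref{eq:c1}, we have $g_s(p_s)=4$. Hence
\[
\sum_sg(y_s)-\Pi\cdot g=12n-4n=8n.
\]
The left hand side has $6n-2$ terms, so $|g(y)|\geq2n+3$. This proves $(ii)$ for large $n$.

\medskip
\noindent\emph{The case $k\geq3$.} We color the edges of the $k$-regular tree by $1,\ldots,k$ so that every node meets every color once. Let $T$ be a ball of odd radius $\rho$ in this tree. Let $A$ and $B$ be the sets of nodes of $T$ at even and odd distance from the center, and let $E\subseteq B$ be the set of leaves. Counting edges gives $k|A|=k|B\setminus E|+|E|$, so
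\[
n:=|A|-|B\setminus E|=\frac{|E|}k=(k-1)^{\rho-1}.
\]
Let $P:=A\cup B\cup\{q_1,\ldots,q_k,r\}$, and let $G'$ be generated by
\begin{enumerate}[(a)]
\item $x$ and $x_0(r)$, all $x_j(q_i)$ with $j\neq i$, and all $x_j(p)$ with $p\in B$ and $j\neq0$,
\item $x_{ij}(q_i,o)$ for $o\in A$, $i\neq0$ and $j\neq i$,
\item $x_{0l}(p,o)$ and $x_{0jl}(p,o,r)$ for $l\neq0,j$, whenever $p\in B$ and $o\in A$ are joined by an edge of color $j$,
\item $y_p:=x_{0j}(p,r)$ for $p\in E$, where $j$ is the color of the edge at $p$.
\end{enumerate}
Let $y$ be one of the $y_p$.

We first prove $(i)$. Each face of a simplex $x_{0jl}(p,o,r)$ from (c) lies in exactly one other $k$-simplex of $G'$:
\begin{itemize}
\item deleting $r$ leads to $x_{0l}(p,o)$,
\item deleting a vertex $l'$ of $x$ leads to $x_{0jl'}(p,o,r)$,
\item deleting $p$ leads to $x_{0lj}(p',o,r)$, where $p'o$ has color $l$,
\item deleting $o$ leads to $y_p$ if $p\in E$, and otherwise to $x_{0lj}(p,o',r)$, where $po'$ has color $l$.
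\end{itemize}
As $T$ is connected, these faces connect all simplices of (c) and (d). So a cycle $c$ with $c(y)=0$ vanishes on all of them. Among the simplices of (a) and (b), only $x_{i0}(q_i,o)$ contains $(x\setminus\{0,i\})\cup\{o\}$, so $c$ vanishes there. For $j\neq0,i$, only $x_{i0}(q_i,o)$ and $x_{ij}(q_i,o)$ contain $(x\setminus\{0,i,j\})\cup\{q_i,o\}$. Hence $c$ vanishes on (b), and $(i)$ follows.

We now prove $(ii)$. By \eqref{eq:c1} and (a), we have $g_i(q_i)=k+2$ and $g_0(p)=k+2$ for $p\in B$. Also, $g_0(r)=0$. Let $o\in A$. By \eqref{eq:c2} and (b), we have $g_i(o)\geq2$ for $i\neq0$. With \eqref{eq:c1}, this gives
\[
g_0(o)\leq2-k.
\]
Let $p_j$ be joined to $o$ by the edge of color $j$. By (c), equation \eqref{eq:c2} gives $g_{0j}(p_j,o)\geq3-g_0(o)$, and then \eqref{eq:c3} gives
\[
g_{0j}(p_j,r)\geq g_{0j}(p_j,o)+g_{0j}(o,r)-(k-1)\geq4-k-g_0(o)+g_{0j}(o,r).
\]
We sum over $j$ and use $\sum_jg_{0j}(o,r)=g_0(o)$ from \eqref{eq:c2}. This yields
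\begin{equation}\label{eq:hub}
\sum_{j=1}^kg_{0j}(p_j,r)\geq k(4-k)-(k-1)g_0(o)\geq k(4-k)+(k-1)(k-2)=k+2.
\end{equation}
Now we sum \eqref{eq:hub} over $o\in A$. A node $p\in B\setminus E$ occurs once with every color. By \eqref{eq:c2}, it contributes $\sum_jg_{0j}(p,r)=k+2$ to the left hand side. Therefore,
\[
\sum_{p\in E}g(y_p)\geq(k+2)n=|E|+2n,
\]
and so $g(y)\geq2n+1$. As $k\geq3$, this exceeds $C$ for large $\rho$.
\end{proof}

\subsection{Attaching a torus}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $M$ be a triangulation of the $k$-torus with $C>(k+2)N$ simplices of dimension $k$. Take $G'$, $x$ and $y$ from Lemma~\ref{lem:force} for this $C$. We glue $M$ to $G'$ by identifying one of its $k$-simplices with $y$. Removing the interior of $y$ gives a simplicial complex $G$, which we equip with unit weights. The remaining $C-1$ top simplices of $M$ are remote.

Suppose $g=\de f$ satisfies \eqref{eq:cert} on $G$. Since $\de f$ sums to zero over the oriented torus, we get $|\de f(y)|\leq C-1$. This contradicts Lemma~\ref{lem:force}$(ii)$. Hence $\kappa(x)>F_G(x)$.

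Let $G_0\subseteq G$ be $G'$ without the interior of $y$. By Lemma~\ref{lem:force}$(i)$, we have $H_k(G_0;\Z)=0$. Therefore the quotient map
\[
G\to G/G_0=M/y\simeq M
\]
is injective on $H_k(\,\cdot\,;\Z)$. As $k\geq2$, we have $\pi_k(M)=0$. So every continuous map $S^k\to G$ induces zero on $H_k$. In a CW complex $K$ with $k$-skeleton $G$, all $(k+1)$-cells thus have $\partial z=0$, and $F_K(x)=F_G(x)$.

The injectivity also shows that any two non-zero cycles of $G$ are proportional, and that they are non-zero on all $C-1$ simplices coming from $M$. Since $\kappa(x)>F_G(x)$, some cycle is shortcutting by Theorem~\ref{thm:dual}$(i)$ and Lemma~\ref{lem:gain}. Every non-zero integer cycle $c$ therefore satisfies
\[
(k+2)|c(x)|>\sum_{\Rm}|c|\geq C-1\geq(k+2)N.
\]
If an integral extension $K$ has incidence numbers in $[-N,N]$, then again $\partial z=0$ for all new cells, and $F_K(x)=F_G(x)$.
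\end{proof}

\subsection{Small examples}\label{sec:small}

All three examples have $m\equiv1$.

\paragraph{The projective plane.}
For $k=2$ and $n=1$, the complex $G'$ of Lemma~\ref{lem:force} is the six-vertex projective plane together with one further triangle $x$. Its cycles are the multiples of a cycle $c$ that equals $2$ at $x$, $-1$ on the six neighbors, and $\pm1$ on the four remote cells. So no 3-cell with incidence numbers $0,\pm1$ can be attached. From $\Phi(tc)=3+2t-6|1-t|-4|t|$, we obtain
\[
\kappa(x)=1\qquad\mbox{and}\qquad\max_KF_K(x)=-3,
\]
with the maximum over cell complexes. The two sides of \eqref{eq:main} can thus have different signs.

\paragraph{Quasiconvexity is needed in Theorem~\ref{thm:D}.}
Let $k\geq2$. The boundary of the pyramid over a $k$-cube $Q$ has the $k$-cells $Q$ and $y_v$ for $v\less Q$, where $y_v$ is the cone over $v$. Fix $v_0\less Q$. We add the cone over the boundary of $v_0$ with a new apex. Together with the faces $v\neq v_0$ of $Q$, it forms a $(k-1)$-sphere, along which we attach a $k$-cell $x$. Call the result $G$.

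Some faces of $x$ lie in no other $k$-cell. So all cycles vanish at $x$, and $F_K(x)=F_G(x)$ for all integral extensions by \eqref{eq:cK}. We orient the cells so that $\de v(y_v)=\de v(Q)$ for all $v\less Q$, and $\de v(x)=\de v(Q)$ if moreover $v\neq v_0$. Then $a(Q)=2k-1$, $a(y_{v_0})=0$, and $a(y_v)=1$ otherwise. The cycle $c=Q-\sum_vy_v$ gives
\[
\kappa(x)\geq\Phi(c)=F_G(x)+2k-3>F_G(x).
\]

\paragraph{Varying the distance.}
In \cite[Section~7]{JM}, the identity on edges is also stated for a length function $\omega:X\to(0,\infty)$. For $\omega(x)=1$, this means replacing $|\de f|\leq1$ by $|\de f|\leq\omega$, and $|Hy(x)|$ by $\omega(y)|Hy(x)|$. Theorem~\ref{thm:D} has no such extension for $k=2$.

To see this, let $0,1,2$ be a path between antipodal vertices on the surface of an octahedron, and add the triangle $x=(0,1,2)$. No cycle passes through $x$, so attaching cells does not change its Forman curvature. Let $\omega=4$ on the two neighbors on one side of the path, and $\omega=1$ elsewhere. Equality of the curvatures would require an exact $h$ with $|h|\leq\omega$ and with $h=-\omega$ on all four neighbors. The sum of $h$ over the oriented octahedron would then have absolute value at least $8-2-4>0$, which is impossible.

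\end{document}
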